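\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{On Immersed Normal Surfaces and Planar Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Burton, Colin de Verdi\`ere, and de Mesmay showed that recognizing the
  normal coordinates of immersed surfaces in a triangulated 3-manifold is
  NP-hard. We give a short proof of their theorem by a direct reduction
  from planar 3-colorability. The triangulation is a cone over a sphere,
  and every tetrahedron contains one triangle and two quadrilaterals. The
  argument needs no enumeration of gluings and no classification of
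  constraint satisfaction problems. It also shows that the problem stays
  NP-hard for triangulations of any fixed compact 3-manifold.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many algorithms in three-dimensional topology are searches for a surface.
To recognize the unknot, for instance, one looks for an embedded disk that
the knot bounds. The cost of such a search depends on how surfaces are
encoded, and on how hard it is to tell which codes describe acceptable
surfaces.

\paragraph{Normal surfaces.}
The usual encoding, used algorithmically since Haken~\cite{haken}, cuts a
surface into triangles and quadrilaterals along the faces of a
triangulation and counts the pieces of each type. The vectors that come
from embedded surfaces are those satisfying the matching equations, which
are linear, and the quadrilateral conditions, which are not. A vector that
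only satisfies the matching equations still describes pieces that can be
glued into a surface, usually in many ways. That surface may cross itself,
and it may have branch points. The problem \textsc{Immersibility} asks
whether the branch points can be avoided.

\paragraph{Our results.}
Burton, Colin de Verdi\`ere, and de Mesmay~\cite{bcm} proved that
\textsc{Immersibility} is NP-hard. We give a simpler proof of this result
(Theorem~\ref{T:main}). Draw a graph on the boundary of a ball, and place
three concentric spheres around the center. Each vertex of the graph pulls
a finger out of one of the spheres. Normal coordinates can record that
adjacent vertices pull on different spheres, but they do not record which
sphere each vertex uses. Recovering an immersed surface from the
coordinates is therefore the same as 3-coloring the graph.

The only earlier proof that we know is the original one. It assembles
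clause gadgets, tubes, and constant gadgets, and verifies that they form a
manifold. It computes a 6-ary Boolean relation by checking the 64 gluings
of the clause gadget, shows that this relation lies outside five classes,
and concludes with the classification theorems of Schaefer~\cite{schaefer}
and Feder~\cite{feder}. Like that clause gadget, our construction has three
disks in each tetrahedron, but it needs none of these steps. It relies on
two textbook facts: planar 3-colorability is NP-hard, and every covering of
the 2-sphere is trivial.

The link between three colors and three sheets is not new. The closest
precedent is due to Eppstein and Mumford~\cite{em}, who reduce planar
3-colorability to deciding whether curves in the plane bound a surface
immersed in the plane; there too, the colors are the layers of the surface.
Our covering argument is modeled on the monodromy proof of Heawood's
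theorem that a triangulated sphere with even degrees is 3-colorable; see
Fisk~\cite{fisk}, Izmestiev and Joswig~\cite{ij}, and
Izmestiev~\cite{izm}. Rubinstein and Tillmann~\cite{rt} apply monodromy of
this kind to the singular normal surface with one quadrilateral of each
type in every tetrahedron. In these monodromy constructions the gluing is
dictated by the triangulation. Our contribution is a choice of normal
coordinates that leaves exactly the freedom needed to encode the colorings
of a planar graph.

Section~\ref{S:prelim} fixes the definitions, and Section~\ref{S:thm}
contains the proof. In Section~\ref{S:variants}, we recover the variants of
the theorem given in~\cite{bcm} and show that the underlying manifold can
be prescribed in advance.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

\subsection{Normal coordinates}

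We refer to Hass, Lagarias, and Pippenger~\cite{hlp} for background. Let
$T$ be a triangulation of a compact 3-manifold, possibly with boundary. All
the triangulations that we construct are simplicial complexes, so we name
simplices by their vertices. A \emph{face} is a two-dimensional simplex. An
edge or a face is \emph{interior} if it is not contained in the boundary.

A \emph{normal disk} in a tetrahedron separates its vertices into two
nonempty sets $X$ and~$Y$; the unordered partition $X|Y$ is its
\emph{type}. In a tetrahedron $wxyz$ there are four types of
\emph{triangles}, such as $w|xyz$, and three types of
\emph{quadrilaterals}, such as $wx|yz$. A disk meets an edge exactly when
it separates the two endpoints. Likewise, it meets a face exactly when it
separates the vertices of that face into two nonempty sets. The
intersection is then one \emph{normal arc}, whose type is this partition of
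three vertices.

\emph{Normal coordinates} prescribe a nonnegative number of disks of each
type in each tetrahedron. They satisfy the \emph{matching equations} if
each interior face receives, for each arc type, equally many arcs from its
two sides.

\subsection{The immersibility problem}

Given such coordinates, a \emph{gluing} is a choice, for each interior
face, of a type-preserving bijection between the arcs on its two sides.
Attaching the disks accordingly yields a surface mapped into~$T$, called a
\emph{singular normal surface}.

Let $e$ be an interior edge and $\Delta$ a tetrahedron containing it. Start
with a disk in~$\Delta$ that meets~$e$, and walk around~$e$, passing at
each face to the disk glued to the current one. Since arc types are
preserved, all these disks meet~$e$. One full turn thus permutes the disks
of~$\Delta$ that meet~$e$. We call this permutation the \emph{monodromy}
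around~$e$. A cycle of length~$m$ corresponds to a point near which the
surface winds $m$ times around~$e$. For $m=1$ the surface is locally
embedded there, while for $m\geq2$ it has a \emph{branch point}. At all
other points, the surface is locally a union of embedded pieces lying in
distinct consecutive tetrahedra, and no branching occurs. Hence:
\begin{quote}
  The surface is \emph{immersed} if and only if the monodromy around every
  interior edge is the identity.
\end{quote}
Following~\cite{bcm}, we call the coordinates \emph{immersible} if at least
one gluing gives an immersed surface.

\begin{problem}[\textsc{Immersibility}]\ \\
  \textbf{Input}: A triangulated 3-manifold $T$, with normal coordinates
  $N$ satisfying the matching equations.\\
  \textbf{Output}: Whether $N$ is immersible.
\end{problem}

\subsection{Coloring planar graphs}\label{S:coloring}

A \emph{3-coloring} of a graph gives each vertex a color in $\{1,2,3\}$ so
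that adjacent vertices have different colors.

\begin{theorem}[Stockmeyer~\cite{stock}; Garey, Johnson, and
  Stockmeyer~\cite{gjs}]\label{T:planar}
  Deciding whether a planar graph has a 3-coloring is NP-hard.
\end{theorem}

We may assume that the graph is simple and is drawn on the sphere so that
each complementary \emph{region} is a disk bounded by a simple cycle.
Indeed, given a simple planar graph with at least four vertices, add edges
until it triangulates the sphere, and then subdivide each added edge once.
This takes polynomial time. It does not affect 3-colorability, because a
color is always available for a vertex of degree two.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{NP-hardness of immersibility}\label{S:thm}

We now prove the main theorem of~\cite{bcm}, in a slightly stronger form.

\begin{theorem}\label{T:main}
  \textsc{Immersibility} is NP-hard, even when $T$ is a simplicial complex
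  homeomorphic to the 3-ball and every coordinate of $N$ is $0$ or~$1$.
\end{theorem}

\subsection{The construction}

Let $G$ be a graph drawn on the sphere as in Section~\ref{S:coloring}.

\paragraph*{The triangulation.}
Put a new vertex in each region and join it to all the vertices on the
boundary of that region. This gives a simplicial triangulation~$K$ of the
sphere. Let $T$ be the cone over~$K$ with apex~$o$; it is a 3-ball. Its
tetrahedra have the form $oabr$, where $ab$ is an edge of~$G$ and $r$ is
the new vertex in one of the two regions next to~$ab$. Its interior edges
and faces are those that contain~$o$.

\paragraph*{The coordinates.}
In each tetrahedron $oabr$, the coordinates~$N$ prescribe the following
three disks, listed with their arcs on the interior faces.
\[
\begin{array}{lc|ccc}
  \text{disk} & \text{type} & \text{arc on }oab & \text{arc on }oar
      & \text{arc on }obr\\ \hline
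  \text{the triangle}          & o|abr & o|ab & o|ar & o|br\\
  \text{the $a$-quadrilateral} & oa|br & oa|b & oa|r & o|br\\
  \text{the $b$-quadrilateral} & ob|ar & ob|a & o|ar & ob|r
\end{array}
\]
Each interior face receives one arc from each of the three disks. The
multiset of their types depends only on the face, and not on the fourth
vertex of the tetrahedron, so the matching equations hold.

\subsection{Proof of the reduction}

We first show that an immersed surface with coordinates~$N$ falls apart
into three sheets.

\begin{lemma}\label{L:sheets}
  A gluing of $N$ gives an immersed surface if and only if the disks can be
  colored with $1,2,3$ so that glued disks have the same color and the
  three disks of each tetrahedron have different colors.
\end{lemma}

\begin{proof}
  If the disks are so colored, every monodromy preserves colors and is
  therefore the identity.

  Conversely, suppose that the surface is immersed. For each disk in a
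  tetrahedron $oabr$, take a copy of the face $abr$ of~$K$. Whenever two
  disks are glued across a face $oxy$, attach the corresponding copies
  along~$xy$. Every side of every copy is attached exactly once. We obtain
  a closed surface~$\widetilde K$ and a projection $\widetilde K\to K$,
  which is a three-sheeted covering away from the vertices of~$K$.

  Turning once around a vertex~$x$ of~$K$ permutes the three sheets, that
  is, the three disks of a tetrahedron containing~$ox$. At least two of
  these disks meet the edge~$ox$, since only an $x$-quadrilateral can miss
  it. They are fixed, because the monodromy around~$ox$ is the identity. A
  permutation of three objects that fixes two of them also fixes the third,
  so $\widetilde K\to K$ is a covering over~$x$ as well.

  Since the sphere is simply connected, $\widetilde K$ consists of three
  disjoint copies of~$K$. Number them $1,2,3$ and color the disks
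  accordingly.
\end{proof}

\begin{proposition}\label{P:main}
  The coordinates $N$ are immersible if and only if $G$ has a 3-coloring.
\end{proposition}

\begin{proof}
  Suppose that some gluing gives an immersed surface, and color the disks
  as in Lemma~\ref{L:sheets}. Let $a$ be a vertex of~$G$. On each side of a
  face $oax$, the only disk with an arc of type $oa|x$ is the
  $a$-quadrilateral. Hence the $a$-quadrilaterals are glued to one another
  in a ring around the edge~$oa$, and they all have the same color~$c(a)$.
  If $ab$ is an edge of~$G$, a tetrahedron $oabr$ contains both an
  $a$-quadrilateral and a $b$-quadrilateral, so $c(a)\neq c(b)$. Thus $c$
  is a 3-coloring of~$G$.

  Now let $c$ be a 3-coloring of~$G$. In each tetrahedron $oabr$, give the
  color $c(a)$ to the $a$-quadrilateral, the color $c(b)$ to the
  $b$-quadrilateral, and the remaining color to the triangle. In every
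  tetrahedron, the disk of color~$i$ then separates the vertices belonging
  to $\{o\}\cup c^{-1}(i)$ from the others. So the two disks of color~$i$
  on either side of an interior face meet it in arcs of the same type, and
  we glue them together. By Lemma~\ref{L:sheets}, the resulting surface is
  immersed.
\end{proof}

The triangulation $T$ has two tetrahedra per edge of~$G$, and $(T,N)$ is
computed from~$G$ in polynomial time. Theorem~\ref{T:main} therefore
follows from Theorem~\ref{T:planar} and Proposition~\ref{P:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variants}\label{S:variants}

Hardness is also established in~\cite{bcm} for simplicial complexes, for
submanifolds of~$\R^3$, for coordinates bounded by any fixed $k\geq1$, and
for manifolds without boundary. The first three statements are contained in
Theorem~\ref{T:main}. As observed in~\cite{bcm}, the bounded problem is
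even NP-complete, since a gluing is then a certificate of polynomial size.
The fourth statement follows by taking $M=S^3$ in the next corollary, which
applies equally to the exterior of any given knot.

\begin{corollary}\label{C:fixed}
  Fix a nonempty compact piecewise-linear 3-manifold~$M$, with or without
  boundary. Then \textsc{Immersibility} is NP-hard for simplicial
  triangulations of~$M$ with coordinates in $\{0,1\}$.
\end{corollary}

\begin{proof}
  Fix a simplicial triangulation of~$M$ with a tetrahedron disjoint
  from~$\partial M$. Given $G$, construct $K$, $T$, and~$N$ as above, and
  attach a second cone over~$K$ to~$T$ to form a 3-sphere. Remove the
  interiors of one tetrahedron of the second cone and of the chosen
  tetrahedron of~$M$, and identify their boundaries simplicially. This
  connected sum with a 3-sphere is a simplicial triangulation~$T'$ of~$M$,
  in which the tetrahedra containing~$o$ are exactly those of~$T$.

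  Extend $N$ to coordinates~$N'$ as follows: in each tetrahedron
  outside~$T$, put one triangle cutting off each vertex that belongs
  to~$G$. For a vertex~$a$ of~$G$, call the $a$-quadrilaterals and the
  triangles cutting off~$a$ the \emph{$a$-disks}. Every tetrahedron
  containing~$a$ has exactly one $a$-disk.

  Consider an interior face of~$T'$ that does not contain~$o$. From each
  side, it receives one arc for each of its vertices~$a$ that belongs
  to~$G$, and no other arc. This arc cuts off~$a$ and comes from the
  $a$-disk. So $N'$ satisfies the matching equations, and each gluing
  of~$N$ extends uniquely to a gluing of~$N'$. Moreover, $a$-disks are
  glued to $a$-disks across every interior face containing~$a$; for the
  faces that also contain~$o$, we saw this in the proof of
  Proposition~\ref{P:main}.

  Let $e$ be an interior edge of~$T'$. If $e$ does not contain~$o$, every
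  disk that meets it is an $a$-disk for an endpoint~$a$ of~$e$, so the
  monodromy around~$e$ is the identity. If $e$ contains~$o$, the monodromy
  is the same as in~$T$. Hence $N'$ is immersible if and only if $N$ is,
  and Proposition~\ref{P:main} applies.
\end{proof}

In Corollary~\ref{C:fixed} the manifold is fixed, but its triangulation
grows with the graph. Our reduction therefore does not address the
question, raised in~\cite{bcm}, of whether \textsc{Immersibility} can be
solved in polynomial time for each fixed triangulation.

\end{document}
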